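\documentclass{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A singular parabolic equation: generic stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the long time behaviour of the problem
\begin{equation*}
\left\{
\begin{aligned}
& u_t-\Delta_p u =\frac{1}{u^\delta}+f(x,u)\;\text{ in }(0,\infty)\times\Omega,\\
& u =0\text{ on }(0,\infty)\times\partial\Omega,\quad u>0 \text{ in }(0,\infty)\times\Omega,\\
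&u(0,x) =u_0(x)\;\text{ in }\Omega,
\end{aligned}
\right.
\end{equation*}
in a smooth bounded domain, for $1<p<\infty$, $\delta>0$ and any bounded $u_0\geq0$. The function $f$ is locally Lipschitz in $u$, bounded below and subhomogeneous at infinity. It is subject to no monotonicity or analyticity condition, so the steady states may form continua.

For $1<p\leq2$ we prove that $u(t)$ converges uniformly to a single steady state, unless $u_0$ lies in a nowhere dense set covered by countably many Lipschitz hypersurfaces. In fact, every nonconvergent solution is a sharp threshold between the basins of two steady states. The same holds for $p>2$ when $f$ is also Lipschitz in $x$ and the source does not vanish at critical points of steady states, for instance when $f\geq0$. The proof uses no linearization. It rests on a solid cone of $L^2(\Omega)$ which is strictly invariant near the steady states. We also obtain the strong comparison principle for $1<p\leq 2$.

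In the last section we construct, for each $p>2$, a bounded Lipschitz function $f$ and an open set of data none of whose solutions converges. Thus generic stabilization holds for all such problems if and only if $p\leq2$.
\end{abstract}

\maketitle

\specialsection*{Introduction}
Let $\Omega\subset\R^N$, $N\geq2$, be a bounded connected open set with smooth boundary, and let $Q=(0,\infty)\times\Omega$, $1<p<\infty$ and $\delta>0$. We consider
\begin{equation}
\tag{{\rm P$_t$}}
\left\{
\begin{aligned}
& u_t-\Delta_p u =g(x,u):=\frac{1}{u^\delta}+f(x,u)\;\text{ in }Q,\\
& u =0\text{ on }(0,\infty)\times\partial\Omega,\quad u>0 \text{ in }Q,\\
&u(0,x) =u_0(x)\;\text{ in }\Omega,
\end{aligned}
\right.
\end{equation}
with $u_0$ in $L^\infty_+$, the set of nonnegative elements of $L^\infty(\Omega)$. Throughout, $f$ is a Carath\'eodory function, locally Lipschitz in $s\in[0,\infty)$ uniformly in $x$, and
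\begin{equation}\label{growth}
-C\leq f(x,s)\leq \ell s^{p-1}+C\qquad\text{for some }C>0,\ \ell<\lambda_1(\Omega).
\end{equation}
Here $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue of $-\Delta_p$. {\sc Badra-Bal-Giacomoni} \cite{BBG} proved stabilization for this problem when $f(x,s)/s^{p-1}$ is decreasing, a condition which makes the steady state unique. Our aim is to find out what remains true without such a condition. We use the following notion of solution.

\begin{definition}
A {\it solution} to $({\rm P}_t)$ is a function
$$u\in C([0,\infty);L^2(\Omega))\cap C((0,\infty);C_0(\overline\Omega)),\qquad u(0)=u_0,$$
which is bounded on bounded time intervals, is positive and locally Lipschitz in $Q$, and satisfies the equation in the sense of distributions. A {\it steady state} is a solution independent of $t$. We say that $u$ {\it converges} if $u(t)$ has a limit in $C_0(\overline\Omega)$ as $t\to\infty$.
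\end{definition}

The next statement is preparatory and follows from standard arguments.

\begin{proposition}\label{wp}
For each $u_0\in L^\infty_+$, problem $({\rm P}_t)$ has a unique solution. The orbit $\{u(t):t\geq1\}$ is relatively compact in $C_0(\overline\Omega)$, and the set $\omega(u_0)$ of its limit points as $t\to\infty$ consists of steady states. Steady states belong to $C^1(\Omega)$.
\end{proposition}

The convergence results hold under the following hypothesis.
\begin{itemize}
\item[(H)] Either $1<p\leq2$; or $p>2$, $f$ is Lipschitz on bounded subsets of $\Omega\times[0,\infty)$, and every steady state $V$ satisfies $|\nabla V|+|g(x,V)|>0$ in $\Omega$.
\end{itemize}
The last requirement is automatic when $g>0$, in particular when $f\geq0$. Our main result is

\begin{theorem}\label{generic}
Assume {\rm (H)}, and let $\mathcal N\subset L^\infty_+$ be the set of data whose solution does not converge. Then:
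\begin{itemize}
\item[(i)] $\mathcal N$ is nowhere dense in $L^\infty_+$;
\item[(ii)] $\mathcal N$ is contained in a countable union of graphs $\{h+\Phi(h)\}$, where $\Phi$ is a real $1$-Lipschitz function on $\{h\in L^\infty(\Omega):\int_\Omega h=0\}$;
\item[(iii)] every totally ordered subset of $\mathcal N$ is at most countable.
\end{itemize}
\end{theorem}

We deduce it from a description of the flow near a nonconvergent solution.

\begin{theorem}\label{threshold}
Assume {\rm (H)} and let $u_0\in\mathcal N$. There are two steady states $W_\pm$, with $W_-\leq V\leq W_+$ for all $V\in\omega(u_0)$, having the following property. For each $R>0$ there is $\epsilon>0$ such that, if $0\leq v_0\leq R$ and $0<\|v_0-u_0\|_{L^2(\Omega)}<\epsilon$, the solution starting from $v_0$ converges to $W_+$ when $v_0\geq u_0$, and to $W_-$ when $v_0\leq u_0$.
\end{theorem}

For $p\leq2$, one of the estimates in the proof also gives a strong comparison principle. It needs no information on critical sets and no sign condition on $f$.

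\begin{theorem}\label{scp}
Let $1<p\leq2$, and let $u,v$ be solutions to $({\rm P}_t)$ with $u_0\leq v_0$, $u_0\neq v_0$. Then $u<v$ everywhere in $Q$.
\end{theorem}

For $p>2$, the condition on steady states in (H) cannot be dropped.

\begin{theorem}\label{counter}
Let $p>2$, $\delta>0$, and let $\Omega$ be a ball. There exist a bounded Lipschitz function $f$ on $\Omega\times[0,\infty)$, a point $x_0\in\Omega$ and a nonempty open subset of $L^\infty_+$ such that every solution starting in this set satisfies
$$\limsup_{t\to\infty}u(t,x_0)-\liminf_{t\to\infty}u(t,x_0)\geq\tfrac14 .$$
\end{theorem}

\begin{remark}
Theorems \ref{generic}--\ref{scp} also hold for $u_t-\Delta_pu=f(x,u)$ when $f(x,0)\geq c>0$; see Remark \ref{regular}. We do not decide whether $\mathcal N$ can be nonempty under (H) when $p\neq2$.
\end{remark}

Let us compare these statements with earlier work. The stabilization theorem of \cite{BBG} concerns $\delta<2+\frac1{p-1}$ and data with prescribed boundary behaviour. {\sc Bougherara-Giacomoni} \cite{BG} continued this study with mild solutions, again with a unique steady state. For $p=2$ and regular nonlinearities, convergence of all bounded solutions holds in the analytic case by {\sc Simon} \cite{Si} (see {\sc Tak\'a\v{c}} \cite{Ta2} for singular terms), and fails in the smooth case by {\sc Pol\'a\v{c}ik-Simondon} \cite{PS}. Convergence of generic solutions of semilinear equations goes back to {\sc Lions} \cite{Lio}, {\sc Hirsch} \cite{Hi}, {\sc Pol\'a\v{c}ik} \cite{Po} and {\sc Smith-Thieme} \cite{ST}. The description of the exceptional set by Lipschitz hypersurfaces is found in {\sc Tak\'a\v{c}} \cite{Ta1}. These works are the model for Theorems \ref{generic} and \ref{threshold}.

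When steady states are not isolated, that theory obtains convergence from strong monotonicity and a compact, strongly positive linearization. For $p\neq2$ neither is at hand. {\sc Bobkov-Tak\'a\v{c}} \cite{BT} record that the parabolic strong comparison principle fails for $p>2$, and prove it for $p<2$ with nonnegative sources and solutions that are already strictly ordered at the start. For the elliptic case see {\sc Cuesta-Tak\'a\v{c}} \cite{CT}, {\sc Damascelli-Sciunzi} \cite{DS} and {\sc Le} \cite{Le}. We know of no earlier generic convergence theorem for $({\rm P}_t)$ with $p\neq2$. We borrow the scaling argument of {\sc B\'enilan-Crandall} \cite{BC}, the logarithmic test functions of Nash and Moser, and the idea, central in \cite{DS}, that a nonvanishing source limits the degeneracy of $\Delta_p$.

The plan is the following. Section \ref{s1} gives the proof of Proposition \ref{wp} and the basic bounds. Section \ref{s2} contains two estimates for differences of solutions and the proof of Theorem \ref{scp}. Theorems \ref{generic} and \ref{threshold} are proved in Section \ref{s3}, and Theorem \ref{counter} in Section \ref{s4}.

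\section{Proof of Proposition \ref{wp}}\label{s1}
We normalize Lebesgue measure so that $|\Omega|=1$, and write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Choose a smooth domain $\Omega'\Supset\Omega$ with $\lambda_1(\Omega')>\ell$. By \eqref{growth}, a large multiple $\overline u$ of its first eigenfunction satisfies $\overline u\geq1$ and $-\Delta_p\overline u\geq1+f(x,\overline u)$ in $\Omega$. Every bounded subset of $L^\infty_+$ lies in a set of the form
$$X=\{v\in L^2(\Omega):0\leq v\leq\overline u\}.$$
We fix $X$ and extend $f(x,\cdot)$ by constants outside $[0,\max\overline u]$. Then, for some $K>0$, $|f|\leq K$ and $f$ is $K$-Lipschitz in $s$. We put $L=e^{2K}$.

\begin{lemma}\label{comp}
Let $u,v$ be solutions for reaction terms $g,\tilde g$, and let $k,K'\geq0$. If $\tilde g(x,v)-g(x,u)\leq K'(v-u)$ wherever $v-u>k$, then
$$\|(v(t)-u(t)-ke^{K't})^+\|\leq e^{K't}\|(v_0-u_0-k)^+\|.$$
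\end{lemma}
\begin{proof}
For $k>0$ and $t>0$, the function $(v-u-ke^{K't})^+$ has compact support in $\Omega$. Use it as a test function in the difference of the equations and apply Gronwall's lemma. The case $k=0$ follows in the limit.
\end{proof}

The same proof applies to the regularized problem below, and to a subsolution $v$ and a supersolution $u$ with $v\leq u$ on $\partial\Omega$. We turn to Proposition \ref{wp}.

\begin{proof}
Uniqueness follows from Lemma \ref{comp}. Let $u_0\in X$ and $g_\epsilon(x,s)=(s^++\epsilon)^{-\delta}+f(x,s)$. Set
$$E(v)=\int_\Omega\Big(\frac1p|\nabla v|^p-\int_0^vg_\epsilon(x,s)\,{\rm d}s\Big),$$
with $E=+\infty$ outside $W^{1,p}_0(\Omega)$. Then $E+\frac K2\|\cdot\|^2$ is convex and lower semicontinuous on $L^2(\Omega)$, with dense domain. By {\sc Brezis} \cite[Chap. III]{Br}, $E$ has a gradient flow $u_\epsilon$ starting at $u_0$, and $\frac{\rm d}{{\rm d}t}E(u_\epsilon)=-\|\partial_tu_\epsilon\|^2$ for a.e. $t>0$. By convexity, for every $y$,
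$$\frac12\frac{\rm d}{{\rm d}t}\|u_\epsilon-y\|^2+E(u_\epsilon)-E(y)\leq\frac K2\|u_\epsilon-y\|^2 .$$
Take $y=u_\epsilon(T)$ and integrate over $(s,s+h)$, where $h>0$ and $s+h\leq T$. We find that $u=u_\epsilon$ satisfies
\begin{equation}\label{diss}
\int_{s+h}^T\|u_t\|^2\,{\rm d}t\leq\Big(\frac1h+K\Big)\sup_{s\leq t\leq s+h}\|u(t)-u(T)\|^2 .
\end{equation}

We claim that, for $s>0$ and $D\Subset\Omega$, it also satisfies
\begin{equation}\label{reg}
c\,\phi_0\leq u(t)\leq C\phi_0^\beta,\qquad |u_t|\leq C,\qquad \|u(t)\|_{C^{1,\alpha}(D)}\leq C\qquad(t\geq s),
\end{equation}
with positive constants independent of $u_0\in X$ and of small $\epsilon$. Here $-\Delta_p\phi_0=1$ in $\Omega$, $\phi_0=0$ on $\partial\Omega$, and $\beta=\frac{p-1}{p-1+\delta}$.

Indeed, $\overline u$ is a supersolution, and $\theta\min(t,1)\phi_0$ is a subsolution for small $\theta$. For $0<\sigma<1$ we have $-\Delta_p(\phi_0+\sigma)^\beta\geq\beta^{p-1}(\phi_0+\sigma)^{-\beta\delta}$. Hence $M(\phi_0+\sigma)^\beta+(1-t/s)^+\max\overline u$ is a supersolution for a large $M$ independent of $\sigma$. This gives the first bound.

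If $p\neq2$ and $\lambda$ is close to $1$, then $\lambda u_\epsilon(\lambda^{p-2}t)$ solves the problem with reaction term $\lambda^{p-1}g_\epsilon(x,\cdot/\lambda)$. Lemma \ref{comp} applies to this function and $u_\epsilon$, in both orders, with $k=C|\lambda-1|$ and $K'=K+1$, because the singular terms are then ordered in the favourable way. So $|u_\epsilon(\lambda^{p-2}t)-u_\epsilon(t)|\leq C|\lambda-1|$ for $t\leq1$. By translation in time, $|\partial_tu_\epsilon|\leq C/\min(t,1)$. If $p=2$, then $|\partial_tu_\epsilon|$ is a subsolution of $z_t-\Delta z=Kz$ with zero boundary values, and the second bound follows from \eqref{diss} and the $L^2$--$L^\infty$ estimate for the heat semigroup.

In both cases $\Delta_pu_\epsilon(t)$ is locally bounded. The third bound is then the interior estimate of {\sc DiBenedetto} \cite{DB1} and {\sc Tolksdorf} \cite{To}: local bounds on $v$ and $\Delta_pv$ in $L^\infty$ give a local bound on $v$ in $C^{1,\alpha}$.

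Lemma \ref{comp} also gives $|u_\epsilon-u_{\epsilon'}|\leq|\epsilon-\epsilon'|e^{Kt}$. Therefore $u_\epsilon$ converges to a solution $u(t)=S_tu_0\in X$, which satisfies \eqref{diss} and \eqref{reg}. The semigroup $S_t$ preserves order, and for $t\leq2$ it is $L$-Lipschitz in $L^2$ and in $L^\infty$. By \eqref{reg}, $S_1X$ is relatively compact in $C_0(\overline\Omega)\cap C^1_{\rm loc}(\Omega)$. By \eqref{diss}, $\int_1^\infty\|u_t\|^2<\infty$, whence
\begin{equation}\label{slow}
\sup_{0\leq s\leq h}\|u(t+s)-u(t)\|\to0\quad\text{as }t\to\infty,\text{ for every }h>0.
\end{equation}
So each element of $\omega(u_0)$ is fixed by $S_t$.
\end{proof}

We record the equation for a difference $z=v-u$ of solutions in $X$:
\begin{equation}\label{diff}
z_t-\operatorname{div}F+bz=0,\qquad F\cdot\nabla z\geq c\,a|\nabla z|^2,\qquad|F|\leq Ca|\nabla z| .
\end{equation}
Here $F=|\nabla v|^{p-2}\nabla v-|\nabla u|^{p-2}\nabla u$ and $a=(|\nabla u|+|\nabla v|)^{p-2}$. If $p\leq2$, we set $a=1$ where both gradients vanish. The coefficient $b$ satisfies
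$$\delta\max(u,v)^{-\delta-1}-K\leq b\leq\delta\min(u,v)^{-\delta-1}+K.$$
Testing with $\sgn(z)(|z|-k)^+$ and letting $k\to0$ gives
\begin{equation}\label{energy}
\int_0^2\!\!\int_\Omega\big(a|\nabla z|^2+\max(u,v)^{-\delta-1}z^2\big)\leq C\|z(0)\|^2 .
\end{equation}

\section{Differences of solutions and proof of Theorem \ref{scp}}\label{s2}
In Sections \ref{s2} and \ref{s3} we assume (H). Let $\mathcal E$ be the compact set of steady states in $X$, and let
$$\U_\rho=\{u_0\in S_1X:\dist_{L^2}(u_0,\mathcal E)<\rho\}.$$
Every solution in $X$ eventually stays in $\U_\rho$. A {\it $\rho$-difference} is a function $z=\pm(v-u)$, where $u,v$ are solutions with $u(0)\in\U_\rho$ and $v(0)\in X$. No closeness is asked of $v$. Note that $u$ satisfies \eqref{reg} for all $t\geq0$. If $u_n(0)\in\U_{1/n}$, then along a subsequence there is $V\in\mathcal E$ with
\begin{equation}\label{conv}
u_n\to V,\quad\nabla u_n\to\nabla V\quad\text{uniformly on }[0,2]\times D,\text{ for all }D\Subset\Omega .
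\end{equation}
We write $g_V=g(\cdot,V)$. We put $Z=\{\nabla V=0\}$ if $p>2$, and $Z=\emptyset$ if $p\leq2$. In both cases, for $s>0$ and large $n$, the weight $a_n$ of the pair $u_n,v_n$ satisfies
\begin{equation}\label{lower}
a_n\geq c(s,D)>0\quad\text{on }[s,2]\times D,\quad\text{for }D\Subset\Omega\setminus Z.
\end{equation}

For $p>2$ we need a classical second order estimate. By \eqref{reg}, $g(x,u)$ is locally Lipschitz in $Q$. Subtract the equations for $u$ and $u(t,x+h)$, and test with $\zeta^2(u(t,x+h)-u(t,x))$, where $\zeta\in C_c^\infty(Q)$. This bounds the difference quotients of $A_u=|\nabla u|^{(p-2)/2}\nabla u$ in $L^2_{\rm loc}$. Since $|\nabla u|^{p-2}\nabla u=|A_u|^{1-2/p}A_u$, we obtain, uniformly in $u_0\in X$,
\begin{equation}\label{second}
\nabla A_u\text{ is bounded in }L^2_{\rm loc}(Q),\qquad|\Delta_pu|\leq C|\nabla u|^{\frac{p-2}2}|\nabla A_u| .
\end{equation}
In particular $g_V=0$ a.e. on $Z$, so $|Z|=0$ by (H).

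The first estimate is a compactness property. Let $P_j$ be the orthogonal projection on the first $j$ Dirichlet eigenfunctions of the Laplacian.

\begin{lemma}\label{compact}
For each $\epsilon>0$ there are $\rho,\nu>0$ and $j$ such that every $\rho$-difference satisfies:
\begin{itemize}
\item[(i)] $\int_0^1\|(I-P_j)z(t)\|^2{\rm d}t\leq\epsilon^2\|z(0)\|^2$;
\item[(ii)] $\|z(t)\|_{L^2(G)}\leq\epsilon\|z(0)\|$ whenever $|G|\leq\nu$ and $\frac12\leq t\leq2$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that (i) fails for $j=n$ and a $\frac1n$-difference $z_n$. Divide \eqref{diff} by $\|z_n(0)\|$, so that $\|z_n(0)\|=1$, and assume \eqref{conv}. Let $\varphi=\sgn(z_n)(|z_n|-k)^+$. Call a set $G\subset(0,2)\times\Omega$ {\it good} if
$$\lim_{k\to\infty}\limsup_{n\to\infty}\iint_G\varphi^2=0.$$
By \eqref{energy}, \eqref{lower} and the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{2+4/N}$, compact subsets of $(0,2)\times(\Omega\setminus Z)$ are good.

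Let $p>2$ and $0\leq\zeta\in C_c^\infty((0,2)\times\Omega)$. Test the equation for $u_n$ with $\zeta g_V\varphi^2$. Writing $\partial_tu_n=\partial_t(u_n-V)$ and integrating by parts in time, we get
\begin{align*}
\iint\zeta g_V\,g(x,u_n)\varphi^2={}&-\iint g_V(u_n-V)\big(\zeta_t\varphi^2+2\zeta\varphi\,\partial_tz_n\big)\\
&+\iint|\nabla u_n|^{p-2}\nabla u_n\cdot\nabla(\zeta g_V\varphi^2).
\end{align*}
In the first term on the right, express $\partial_tz_n$ by \eqref{diff}. As $a_n$ and $b_n$ are bounded on $\supp\zeta$, this term tends to $0$ by \eqref{energy} and \eqref{conv}. Since $|\nabla u_n|^{p-1}\leq|\nabla u_n|^{p/2}a_n^{1/2}$, the second term is at most $C(\iint_{\supp\zeta}|\nabla u_n|^p\varphi^2)^{1/2}$. In this integral the region $|\nabla V|<\sigma$ contributes at most $C\sigma^p+o(1)$, and the remaining region is good. Hence $\iint\zeta(g_V^2+|\nabla V|^p)\varphi^2$ tends to $0$ as $n\to\infty$ and then $k\to\infty$. By (H), all compact subsets of $(0,2)\times\Omega$ are good.

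Now let $p$ be arbitrary. The layer $t<s$ contributes at most $L^2s$ to $\iint z_n^2$. By \eqref{reg} and \eqref{energy},
\begin{equation}\label{tight}
\int_s^2\!\!\int_\Omega\phi_0^{-\beta(1+\delta)}z_n^2\leq C(s),
\end{equation}
which controls the layer near $\partial\Omega$. Thus $(0,1)\times\Omega$ is good. For $\chi\in C_c^\infty(\Omega\setminus Z)$ with $0\leq\chi\leq1$,
$$\|(I-P_n)z_n\|\leq\|(I-P_n)(\chi z_n)\|+k|\{\chi\neq1\}|^{1/2}+\|\varphi\| .$$
The first term tends to $0$ in $L^2(0,1)$, because $\chi z_n$ is bounded in $L^2(s,1;H^1_0(\Omega))$ for every $s>0$. Choosing $k$ large and then $|\{\chi\ne1\}|$ small gives a contradiction.

If (i) holds, there is $s\leq\frac12$ with $\|(I-P_j)z(s)\|\leq2\epsilon\|z(0)\|$, and $|P_jz(s)|\leq C_j\|z(0)\|$. Lemma \ref{comp} with $k=C_j\|z(0)\|$ yields $\|z(t)\|_{L^2(G)}\leq L(4\epsilon+C_j|G|^{1/2})\|z(0)\|$. This proves (ii), after decreasing $\epsilon$.
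\end{proof}

The second estimate says that positivity of a difference spreads, in measure, over all of $\Omega$.

\begin{lemma}\label{spread}
For $\theta,\nu\in(0,1)$ there are $\rho,c>0$ with the following property. If $z\geq0$ is a $\rho$-difference, $r>0$ and $|\{z(0)\geq r\}|\geq\theta$, then $|\{z(t)<cr\}|\leq\nu$ for $\frac12\leq t\leq2$.
\end{lemma}
\begin{proof}
Suppose that the statement fails for $\rho=1/n$ and $c=1/n^2$. Dividing the corresponding $r$ by $n$, we obtain $z_n$, $t_n\in[\frac12,2]$ and $r_n\to0$ with
\begin{equation}\label{contra}
|\{z_n(0)\geq r_n\}|\geq\theta,\qquad|\{z_n(t_n)<r_n/n\}|>\nu .
\end{equation}
Change $v_n(0)$ so that $z_n(0)$ becomes $\min(z_n(0),r_n)$. By comparison, \eqref{contra} is preserved and $0\leq z_n\leq Lr_n$. We may assume \eqref{conv}. By \eqref{reg}, we then also have $\nabla v_n\to\nabla V$ locally uniformly in $(0,2]\times\Omega$.

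{\it Step 1: a logarithmic inequality.} Put $\Lambda=\log n$ and
$$\psi(s)=\frac1\Lambda\log\frac{s+r_n}{s+r_n/n},\qquad y_n=\psi(z_n).$$
Then $\psi(0)=1$, $\psi\geq1-\frac{\log2}\Lambda$ on $[0,r_n/n]$, $\psi\leq\frac{\log2}\Lambda$ on $[r_n,\infty)$, and
\begin{equation}\label{psi}
0\leq\psi\leq1,\qquad\psi''\geq\Lambda(\psi')^2,\qquad|s\psi'(s)|\leq1/\Lambda .
\end{equation}
Given $D\Subset\Omega$, we need cut-off functions $0\leq\eta\leq1$, equal to $1$ on $[0,2]\times D$ and supported in a fixed compact subset of $\Omega$, such that
$$|\eta_t|\leq C,\qquad\iint a_n|\nabla\eta|^2\leq C.$$
If $p>2$, a fixed $\eta\in C_c^\infty(\Omega)$ will do, by \eqref{energy} and $|\nabla z_n|^p\leq a_n|\nabla z_n|^2$. If $p\leq2$, the weight $a_n$ need not be integrable, and we cut off with the solution itself. We take $\eta=\chi(u_n)$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ above the lower bound for $u_n$ on $D$. Then $a_n|\nabla\eta|^2\leq\chi'(u_n)^2|\nabla u_n|^p$, and \eqref{reg} gives all the requirements.

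Test \eqref{diff} with $\eta^2\psi'(z_n)$. By \eqref{psi} and Young's inequality,
\begin{equation}\label{log}
\frac{\rm d}{{\rm d}t}\int\eta^2y_n+\frac12\int\eta^2\psi''(z_n)F_n\cdot\nabla z_n\leq\int(\eta^2)_ty_n+\frac C\Lambda\int\big(1+a_n|\nabla\eta|^2\big).
\end{equation}
Consequently, for every $D\Subset\Omega$,
\begin{equation}\label{logb}
\int_0^2\!\!\int_D\psi''(z_n)F_n\cdot\nabla z_n\leq C,\qquad\int_0^2\!\!\int_Da_n|\nabla y_n|^2\leq\frac C\Lambda\to0 .
\end{equation}

{\it Step 2: $y_n-\int_\Omega y_n\to0$ in $L^1((0,2)\times\Omega)$, along a subsequence.} For $p\leq2$ this follows from \eqref{lower}, \eqref{logb} and Poincar\'e's inequality on smooth connected subdomains.

Let $p>2$. On a ball $B\Subset\Omega\setminus Z$ we have $\nabla y_n\to0$ in $L^2_{\rm loc}$. For $\eta\in C_c^\infty(B)$, the functions $\int\eta^2y_n$ are bounded in $BV(0,2)$ by \eqref{log}. Since $|Z|=0$, a subsequence of $y_n$ converges in $L^1((0,2)\times\Omega)$ to some $y$, and $\nabla y=0$ outside $Z$. We must exclude a jump of $y$ across $Z$.

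Let $\zeta\in C_c^\infty((0,2)\times\Omega)$ and $w_n=u_n-V$. The equation for $u_n$ and two integrations by parts give
\begin{align*}
-\iint y_n\,\partial_i\big(\zeta g(x,u_n)\big)={}&-\iint\zeta\,\Delta_pu_n\,\partial_iy_n+\iint y_n(\zeta_t\,\partial_iw_n-\partial_i\zeta\,\partial_tw_n)\\
&+\iint\zeta\,\partial_iw_n\,\partial_ty_n .
\end{align*}
Put $H_n=|\nabla A_{u_n}|+|\nabla A_{v_n}|$. By \eqref{second} and \eqref{logb},
\begin{equation}\label{small}
(|\Delta_pu_n|+|\Delta_pv_n|)|\nabla y_n|\leq CH_na_n^{1/2}|\nabla y_n|\to0\quad\text{in }L^1(\supp\zeta).
\end{equation}
So the first term on the right tends to $0$. So does the second, since $y_n$ converges strongly and $\partial_tw_n\to0$ weakly-$*$ in $L^\infty$. For the third, introduce
$$G_n=\frac{|\nabla u_n|^p\,\partial_iu_n+|\nabla v_n|^p\,\partial_iv_n}{|\nabla u_n|^p+|\nabla v_n|^p},$$
with $G_n=0$ where the denominator vanishes. Then $|G_n-\partial_iu_n|\leq|\nabla z_n|$, and $G_n\to\partial_iV$ uniformly on $\supp\zeta$. As a function of $(A_{u_n},A_{v_n})$, $G_n$ is $C^1$ away from the origin and homogeneous of degree $2/p$. Hence $a_n^{1/2}|\nabla G_n|\leq CH_n$. (To use $G_n$ in a test function, add $\lambda>0$ to the denominator. The gradient bound is uniform in $\lambda$, and we let $\lambda\to0$ with $n$ fixed.)

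Given $\sigma>0$, take a smooth $\Xi(x)$ with $|\Xi-\partial_iV|\leq\sigma$ on $\supp\zeta$, and split
$$\partial_iw_n=(\partial_iu_n-G_n)+(G_n-\Xi)+(\Xi-\partial_iV).$$
For the first piece, \eqref{diff} gives
$$|\nabla z_n|\,|\partial_ty_n|\leq|\nabla y_n|(|\Delta_pu_n|+|\Delta_pv_n|)+C/\Lambda,$$
so its contribution tends to $0$ by \eqref{small}. The contribution of the second piece equals
$$-\iint\psi'(z_n)F_n\cdot\nabla\big(\zeta(G_n-\Xi)\big)-\iint\zeta(G_n-\Xi)\big(\psi''(z_n)F_n\cdot\nabla z_n+b_nz_n\psi'(z_n)\big).$$
Since $|\psi'(z_n)F_n|\leq Ca_n|\nabla y_n|$, its absolute value is at most $C\sigma+o(1)$, by \eqref{logb} and \eqref{small}. The third piece does not depend on $t$, and contributes at most $C\sigma$ after an integration by parts in time.

As $\sigma$ is arbitrary, $\iint y\,\partial_i(\zeta g_V)=0$. This extends to Lipschitz $\zeta$ with compact support, so $\nabla y=0$ in $\{g_V\neq0\}$. By (H), this open set and $\Omega\setminus Z$ cover $\Omega$. Step 2 follows.

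{\it Step 3: conclusion.} Choose $D$ with $|\Omega\setminus D|\leq\frac12\min(\theta,\nu)$, and let $Y_n=\int\eta^2y_n/\int\eta^2$. By \eqref{log},
$$Y_n'\leq C\int|y_n-Y_n|+\frac C\Lambda\int\big(1+a_n|\nabla\eta|^2\big),$$
and the right-hand side tends to $0$ in $L^1(0,2)$ by Step 2. By \eqref{contra}, $Y_n(0)\leq1-\frac\theta2+o(1)$. Hence $Y_n\leq1-\frac\theta2+o(1)$ on $[0,2]$, and
$$\tilde y_n:=\big((y_n-1+\tfrac\theta2)^+\big)^2\to0\quad\text{in }L^1((0,2)\times\Omega).$$
The function $((\psi-1+\frac\theta2)^+)^2$ also satisfies \eqref{psi}, so \eqref{log} holds for $\tilde y_n$. Integrate it from $s$ to $t_n$ and average over $s\in(0,\frac12)$. We get $\int_D\tilde y_n(t_n)\to0$. But \eqref{contra} gives $\int_D\tilde y_n(t_n)\geq\nu\theta^2/8-o(1)$, a contradiction.
\end{proof}

\begin{lemma}\label{start}
Let $z=v-u$, where $u_0\leq v_0$ are distinct elements of $X$. Then $\inf_{t\geq1}|\{z(t)>0\}|>0$. If $p\leq2$, then $z(t)>0$ a.e. for every $t>0$.
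\end{lemma}
\begin{proof}
For every small $s>0$, the function $z(s)$ is continuous and not identically zero. So $z(s)\geq r>0$ on some ball $B$. Define $y_n=\psi(z)$ with $r_n=r$, and work on a time interval $[s,T]$, where both solutions obey \eqref{reg}. If $p>2$, then \eqref{log} with $\eta\in C_c^\infty(B)$ gives $\int\eta^2y_n(T)\to0$. As $y_n=1$ where $z=0$, we have $z(T)>0$ a.e. in $B$. If $p\leq2$, Steps 1--3 above use only \eqref{reg}, and give $\int_D\tilde y_n(T)\to0$ for every $D\Subset\Omega$. As $\tilde y_n=\theta^2/4$ where $z=0$, we have $z(T)>0$ a.e. in $\Omega$.
\end{proof}

We can now prove Theorem \ref{scp}.

\begin{proof}
Fix $(t_*,x_*)\in Q$. For $t\leq t_*$ set
$$\Theta=\min\Big(\frac{u}{u(t_*,x_*)},\frac t{t_*}\Big),\qquad Q_j=\{\Theta>\tfrac34-2^{-j-2}\}.$$
By \eqref{reg}, $Q_0$ is relatively compact in $Q$, and $a\geq c$, $|b|\leq C$ on it. Let $\eta_j$ be a function of $\Theta$ equal to $1$ on $Q_{j+1}$ and to $0$ outside $Q_j$. Since $a|\nabla u|^2\leq|\nabla u|^p$, we can arrange that $a|\nabla\eta_j|^2+|\partial_t\eta_j|\leq C4^j$.

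For $k>0$, let $k_j=k(1+2^{-j})$ and $m_j=|Q_j\cap\{z<k_j\}|$. Testing \eqref{diff} with $\eta_j^2(k_j-z)^+$ gives
$$\sup_t\|\eta_j(k_j-z)^+\|^2+\iint\big|\nabla\big(\eta_j(k_j-z)^+\big)\big|^2\leq C4^jk^2m_j .$$
The parabolic embedding yields $m_{j+1}\leq C^{j+1}m_j^{1+2/N}$, with $C$ independent of $k$. Such a sequence tends to $0$ if $m_0$ is small enough \cite[Chap. I]{DB2}. By Lemma \ref{start}, $m_0\to0$ as $k\to0$. So for small $k$ we have $z\geq k$ a.e. in $\{\Theta>\frac34\}$, and $z(t_*,x_*)>0$ by continuity.
\end{proof}

\begin{remark}\label{regular}
In Sections \ref{s1}--\ref{s3} the term $u^{-\delta}$ is needed only for the lower barrier and for the boundary layer estimate \eqref{tight}. If it is removed and $f(x,0)\geq c>0$, the same barrier works. The estimate of {\sc Lieberman} \cite{Li} then bounds $u(t)$ in $C^{1,\alpha}(\overline\Omega)$ for $t\geq s$. Together with $u\geq c\phi_0$, it gives $a\geq c$ near $\partial\Omega$, and Hardy's inequality replaces \eqref{tight}.
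\end{remark}

\section{Proofs of Theorems \ref{generic} and \ref{threshold}}\label{s3}
The positive cone of $L^2(\Omega)$ has empty interior, so we look for a substitute. Define
$$m(z)=\inf\Big\{\int_Gz:|G|=\tfrac12\Big\}.$$
This functional is concave, nondecreasing, positively homogeneous and $1$-Lipschitz on $L^2(\Omega)$, and $2m(z)\leq\int_\Omega z$. If $m(z)>0$, then $|\{z\geq m(z)\}|\geq\frac12$. If $z\geq0$ and $|\{z<r\}|\leq\frac14$, then $m(z)\geq r/4$. For $0<\gamma\leq1\leq M$, the set
$$\K=\Big\{z\in L^2(\Omega):\frac{\|z^+\|}M+\frac{\|z^-\|}\gamma\leq m(z)\Big\}$$
is a closed convex cone, and
\begin{equation}\label{acute}
\|z\|\leq Mm(z)\leq M\int_\Omega z\qquad(z\in\K).
\end{equation}

\begin{lemma}\label{cone}
There are $M,\gamma,\rho,\kappa>0$ with the following properties.
\begin{itemize}
\item[(i)] If $z$ is a $\rho$-difference, $z(0)\in\K$ and $1\leq t\leq2$, then $\K$ contains the ball of centre $z(t)$ and radius $\kappa\|z(0)\|$. Moreover $\|z^-(t)\|\leq\frac14\|z^-(0)\|$.
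\item[(ii)] If $u_0\leq v_0$ are distinct elements of $X$, then $v(t)-u(t)$ is interior to $\K$ for all large $t$.
\end{itemize}
\end{lemma}
\begin{proof}
We apply Lemmas \ref{compact} and \ref{spread} finitely many times, and take $\rho$ small enough for all of them. First, there are $0<c_0\leq1\leq C_0$ such that every nonnegative $\rho$-difference satisfies, for $1\leq t\leq2$,
\begin{equation}\label{pos}
m(z(t))\geq c_0\,m(z(0)),\qquad\|z(t)\|\leq\frac{c_0}8\|z(0)\|+C_0\,m(z(t)).
\end{equation}
The first inequality is Lemma \ref{spread} with $\theta=\frac12$, $\nu=\frac14$. For the second, we may suppose $\|z(t)\|>\frac{c_0}8\|z(0)\|$. Then $\|z(\frac12)\|>2\epsilon\|z(0)\|$ with $\epsilon=c_0/(16L)$. By Lemma \ref{compact}(ii), the measure of $\{z(\frac12)\geq\epsilon\|z(0)\|\}$ exceeds a fixed $\theta>0$. Since $z(\frac12+\cdot)$ is an $L\rho$-difference, Lemma \ref{spread} gives $m(z(t))\geq c\|z(0)\|\geq c\|z(t)\|/L$. This proves \eqref{pos}. We set $M=8C_0$.

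(i) Let $z(0)\in\K\setminus\{0\}$ and $r=m(z(0))$. Replacing $v(0)$ by $\max(u(0),v(0))$ and by $\min(u(0),v(0))$, we obtain two nonnegative $\rho$-differences $z_1,z_2$ with initial values $z^+(0)$ and $z^-(0)$. By Lemma \ref{comp},
$$z^+\leq z_1,\qquad z^-\leq z_2,\qquad\|z(t)-z_1(t)\|\leq L\|z^-(0)\|\leq L\gamma r .$$
Let $\mu=m(z_1(t))$. By \eqref{pos}, $\mu\geq c_0r$ and $\|z^+(t)\|/M\leq c_0r/8+\mu/8\leq\mu/4$.

Let $\nu$ correspond to $\epsilon=c_0/4$ in Lemma \ref{compact}(ii). By Lemma \ref{spread}, $z_1(t)\geq c_1r$ outside a set of measure $\nu/2$, where $c_1$ does not depend on $\gamma$. Therefore
$$|\{z(t)<0\}|\leq\nu/2+(L\gamma/c_1)^2\leq\nu$$
if $\gamma$ is small. Lemma \ref{compact}(ii), applied to $z_2$, gives $\|z^-(t)\|\leq\frac{c_0}4\|z^-(0)\|$. If also $L\gamma\leq c_0/4$, then
$$m(z(t))-\frac{\|z^+(t)\|}M-\frac{\|z^-(t)\|}\gamma\geq\mu-L\gamma r-\frac\mu4-\frac{c_0r}4\geq\frac{c_0r}4\geq\frac{c_0}{4M}\|z(0)\| .$$
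The left-hand side is a Lipschitz function of $z(t)$, and (i) follows.

(ii) Let $z=v-u$. By Lemmas \ref{start} and \ref{spread}, $m(z(t))>0$ for large $t$. By \eqref{pos}, the ratio $q=\|z\|/m(z)$ then satisfies $q(t+1)\leq q(t)/8+C_0$. Hence $q(t)\leq M$ at some large time, so $z(t)\in\K\setminus\{0\}$. We conclude by iterating (i).
\end{proof}

Applying Lemma \ref{cone} to differences that are constant in time, we get
\begin{equation}\label{static}
W-V\in\K\iff W\geq V\qquad(V,W\in\mathcal E).
\end{equation}
If in addition $W\neq V$, then $W-V$ is interior to $\K$. The next lemma is the core of the argument.

\begin{lemma}\label{sep}
Let $u_0\in X\cap\mathcal N$, $v_0\in X$ and $v_0\neq u_0$. If $v_0\geq u_0$, then $W\geq V$ for all $W\in\omega(v_0)$ and $V\in\omega(u_0)$. If $v_0\leq u_0$, then $W\leq V$ for all such $W,V$.
\end{lemma}
\begin{proof}
We treat $v_0\geq u_0$; in the other case change the sign of all differences. Choose an integer $n_0$ such that, for $t\geq n_0$, $u(t)\in\U_\rho$ and $v(t)-u(t)$ is interior to $\K$.

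{\it Step 1: the orbit of $u$ is unordered.} As in Hirsch's convergence criterion \cite{Hi}, we have
\begin{equation}\label{unord}
u(s)-u(s')\notin\K\qquad\text{for distinct }s,s'\geq n_0.
\end{equation}
Otherwise, by Lemma \ref{cone}(i), there is $h>0$ such that $u(t+h)-u(t)$ stays in $\K$, or stays in $-\K$, for all large $t$. By \eqref{acute}, the series $\sum_j\|u((j+1)h)-u(jh)\|$ is then dominated by a telescoping series. So $u(jh)$ converges, and $u$ converges by \eqref{slow}. This is excluded.

{\it Step 2: the part of the orbit below $v$.} For integers $n\geq n_0$, put $r_n=\|v(n)-u(n)\|>0$ and
$$\tau_n=\sup\{\tau\geq n:v(n)-u(s)\in\K\text{ for all }s\in[n,\tau]\}>n .$$
It suffices to show that some $\tau_n$ is infinite. Indeed, $v(n)-V\in\K$ then holds for all $V\in\omega(u_0)$. Lemma \ref{cone}(i) gives $W-V\in\K$ for all $W\in\omega(v_0)$, and \eqref{static} applies.

Suppose that all $\tau_n$ are finite, and let $I_n=[n,\tau_n]$. For $s,s'\in I_n$, the cone contains the ball of centre $v(n+1)-u(s+1)$ and radius $\kappa\|v(n)-u(s)\|$. If $s\neq s'$, the point $u(s'+1)-u(s+1)$ lies outside this ball by \eqref{unord}. Therefore
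$$\kappa\|v(n)-u(s)\|\leq\|v(n+1)-u(s'+1)\|\leq L\|v(n)-u(s')\| .$$
Taking $s=n$ or $s'=n$, we obtain, with constants independent of $n$,
\begin{equation}\label{window}
c\,r_n\leq\|v(n)-u(s)\|\leq Cr_n\qquad(s\in I_n).
\end{equation}
The same balls show that $\tau_{n+1}>\tau_n+1$. Since $v(n+1)-u(\tau_{n+1})\in\partial\K$, they also show that
\begin{equation}\label{gap}
\|u(\tau_{n+1})-u(s)\|\geq c\,r_n\qquad(n+1\leq s\leq\tau_n+1).
\end{equation}

{\it Step 3: $h_n:=\tau_n-n$ tends to infinity.} The sequence $h_n$ is increasing. Use \eqref{diss} with $s=n+1$, $h=h_{n_0}$ and $T=\tau_{n+1}$. Together with \eqref{window}, \eqref{gap} and $r_{n+1}\leq Lr_n$, it gives
$$c^2r_n^2\leq(h_{n+1}-h_n)\int_{\tau_n+1}^{\tau_{n+1}}\|u_t\|^2\,{\rm d}t\leq C(h_{n+1}-h_n)\,r_n^2 .$$
So $h_{n+1}-h_n$ is bounded below by a positive constant.

{\it Step 4: $r_n$ is unbounded.} Let $J$ be a large integer; the constants below do not depend on it. Take $n$ so large that $h_n\geq J+1$, and put $s_j=\tau_{n+j}$ for $0\leq j\leq J$. For $1\leq j\leq J$, both $s_0$ and $s_1$ lie in $I_{n+j}$. So $r_{n+j}\geq cr_n$ by \eqref{window} and \eqref{gap}. For $i<j$ we have $n+j\leq s_i\leq\tau_{n+j-1}$, so \eqref{gap} gives
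$$\|u(s_j)-u(s_i)\|\geq c\,r_n\qquad(0\leq i<j\leq J).$$

Suppose that $r_{n+J}\leq2r_n$. All the times $s_j-1$ lie in $I_{n+J}$. By \eqref{window} and the Lipschitz property of $S_t$, the functions
$$z_j(t)=\frac{u(s_j-1+t)-u(s_0-1+t)}{r_n},\qquad0\leq t\leq1,$$
satisfy $\|z_j(t)\|\leq C_2$ and $\|z_i(t)-z_j(t)\|\geq4c_2$ for $i\neq j$ and all $t\in[0,1]$. By Lemma \ref{compact}(i), there is a projection $P$ of finite rank, independent of $J$, such that $\int_0^1\|(I-P)z_j\|^2\leq c_2^2/2$ for large $n$. So at some time $t$, at least half of the $z_j$ satisfy $\|(I-P)z_j(t)\|\leq c_2$. Their projections are $2c_2$-separated and lie in a ball of radius $C_2$ in the range of $P$. This is impossible if $J$ is large enough.

For such $J$, we conclude that $r_{n+J}>2r_n$ for all large $n$. This contradicts the boundedness of $X$.
\end{proof}

We now prove Theorem \ref{threshold}.

\begin{proof}
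Choose $X$ containing $u_0$ and the constant $R$. The function $V^*=\sup\omega(u_0)$ is continuous, and $S_tV^*\geq V^*$ by comparison. So $S_tV^*$ increases to a steady state $W_+$. It is the least steady state lying above all of $\omega(u_0)$, and does not depend on $X$.

Since $\omega(u_0)$ is not a single point, it contains some $V\neq W_+$, and $W_+-V$ is interior to $\K$. Hence $W_+-u(T)$ is interior to $\K$ for some $T$. If $v_0\in X$ is close enough to $u_0$ in $L^2(\Omega)$, then $W_+-v(T)\in\K$. By Lemma \ref{cone}(i) and \eqref{static}, every $W\in\omega(v_0)$ satisfies $W\leq W_+$. If also $v_0\geq u_0$ and $v_0\neq u_0$, Lemma \ref{sep} and the minimality of $W_+$ give $W\geq W_+$. Thus $v(t)\to W_+$. The steady state $W_-$ is obtained in the same way from $\inf\omega(u_0)$.
\end{proof}

We close the section with the proof of Theorem \ref{generic}.

\begin{proof}
If $u_0\in\mathcal N$ and $\tau>0$ is small, the $L^\infty$-ball of centre $u_0+2\tau$ and radius $\tau$ misses $\mathcal N$, by Theorem \ref{threshold}. This gives (i).

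For positive integers $R,j$, consider the data $u_0\in\mathcal N$ with $u_0\leq R$ for which Theorem \ref{threshold} holds with $\epsilon=1/j$. Since $L^2(\Omega)$ is separable, they can be split into countably many sets of $L^2$-diameter less than $1/j$. No two distinct elements of such a set are ordered, which gives (iii). Write two of them as $h+\tau$ and $h'+\tau'$, with $\tau,\tau'\in\R$ and $h,h'$ of mean zero. Then $|\tau-\tau'|\leq\|h-h'\|_{L^\infty}$. So $\tau$ is a $1$-Lipschitz function of $h$, and it extends to the whole hyperplane with the same constant. This gives (ii).
\end{proof}

\section{The degenerate case $p>2$: proof of Theorem \ref{counter}}\label{s4}
The construction takes place on a plateau of a steady state. There we put a bump whose height can be any number in $[1,2]$, and two families of small switches. A switch that is on pushes the height to one end of this interval, however small the switch is. An arbitrarily small change of $f$ turns it off.

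We use repeatedly the following consequence of $p>2$. If $0\leq\zeta\leq1$ is smooth and $\gamma$ is a large integer, then on compact sets
\begin{equation}\label{power}
|\Delta_p\zeta^\gamma|\leq C\zeta^{\gamma(p-1)-p}\leq C\zeta^\gamma .
\end{equation}

\begin{proof}
{\it Step 1: the plateau and the bump.} Let $U$ be the steady state for $f=0$. It is unique by monotonicity, hence radial, and it is decreasing and smooth away from the centre. Let $\vartheta\geq0$ be smooth, equal to $1$ near $0$ and to $0$ above $\frac12\max U$. Put $V_0=\int_0^U\vartheta^{1/(p-1)}$. Then $\Delta_pV_0$ is smooth in $\Omega$, $V_0=U$ near $\partial\Omega$, and $V_0$ equals a constant $c_*>0$ on a ball $B$. Let $q$ be smooth and nonincreasing on $(0,\infty)$, equal to $s^{-\delta}$ near $0$ and constant on $[c_*/2,\infty)$. We consider reaction terms
$$g(x,s)=q(s)-q(V_0)-\Delta_pV_0+\Gamma(x,s-c_*),$$
where $\Gamma$ is bounded and Lipschitz. Then $f=g-s^{-\delta}$ is bounded and Lipschitz. For $x\in B$ and $w\geq-c_*/2$ we have $g(x,c_*+w)=\Gamma(x,w)$.

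Take three balls $B_0,B_+,B_-\Subset B$ with disjoint closures, centres $x_0,x_\pm$ and radius $4R$. We set $\Gamma=0$ for $x$ outside them. Let
$$\phi=\big((1-|x-x_0|^4/(4R)^4)^+\big)^\gamma,\qquad\Gamma(x,w)=-\Pi(w/\phi)^{p-1}\Delta_p\phi\quad(x\in B_0),$$
where $\Pi$ is the projection of $\R$ on $[1,2]$. For large $\gamma$ this is Lipschitz, because $\Delta_p\phi$ vanishes to order $\gamma(p-1)-p$ on $\partial B_0$. Each $\xi\phi$ with $1\leq\xi\leq2$ solves $-\Delta_pw=\Gamma(x,w)$ in $B_0$.

{\it Step 2: the switches.} In $B_+$ put $r=|x-x_+|$. For a small $\epsilon>0$, define a radial function $\Psi$ by $\Psi=0$ for $r\leq R$ and
$$r^{N-1}(\Psi')^{p-1}=A\min\big((r-R)/\epsilon,1\big)^\gamma\qquad(r>R).$$
Here $A$ is independent of $\epsilon$ and so large that $\Psi(2R)>1$. On the shell $R<r<R+\epsilon$ we have $\Psi\leq C\epsilon$, $\Delta_p\Psi\leq J:=C/\epsilon$ and, for large $\gamma$, $\Delta_p\Psi\leq C_\epsilon\Psi$. Elsewhere $\Delta_p\Psi=0$.

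Let $\chi$ be radial on $r\geq R-3\epsilon$, with $\chi(R-3\epsilon)=0$, $-\Delta_p\chi=J$ for $r<R+2\epsilon$, and $\chi'=0$ for $r\geq R+2\epsilon$. Then $0\leq\chi\leq C\epsilon$. We fix $\epsilon$ so that $\chi\leq\frac14$, and $\Psi\leq\frac14$ on the shell. Choose Lipschitz functions $k_i$ with values in $[0,1]$ such that
\begin{itemize}
\item $k_0=1$ for $r\leq3R$, and $k_0=0$ for $r\geq4R$;
\item $k_1=1$ for $r\leq R-\epsilon$, and $k_1=0$ for $r\geq R$;
\item $k_2=1$ on the shell, and $k_2=0$ for $|r-R|\geq2\epsilon$.
\end{itemize}
For an interval $I$, let $T_I(w)=\dist(w,\R\setminus I)$. A {\it switch of level $\alpha$} in $B_+$ is a function
$$k_2(x)\min\big(T_{(\alpha/2,\alpha)}(w),J\alpha^{p-1}\big)-k_1(x)\,T_{(\alpha/8,\alpha')}(w),\qquad\alpha\leq\alpha'\leq2\alpha .$$
It is {\it on} if $\alpha'=\alpha$ and {\it off} if $\alpha'>\alpha$. In $B_+$, $\Gamma$ is the sum of $k_0(x)w^-$ and finitely many switches. In $B_-$ we make the same construction and then replace $\Gamma(x,w)$ by $-\Gamma(x,-w)$.

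All levels are at most $\sigma/2$, where $\sigma\in(0,c_*/2)$ is a small constant fixed in Steps 3 and 4. Any two levels differ by a factor of at least $16$. So the switches have disjoint supports, and all these functions $\Gamma$ share a bound and a Lipschitz constant.

{\it Step 3: a switch that is on provides a barrier.} Let $\psi_+=(1-\Psi)^+$. By \eqref{power}, there is a smooth $0\leq\zeta_+\leq1$ with $\zeta_+=0$ for $r\leq2R$, $\zeta_+=1$ for $r\geq3R$ and $|\Delta_p\zeta_+|\leq C\zeta_+$. If $B_+$ carries a switch of level $\alpha$ which is on, we claim that
$$\underline W_\alpha=V_0+\phi+\alpha\psi_+-\sigma\zeta_+$$
is a stationary subsolution wherever it is positive.

Outside $B_+$ this follows from Step 1 and the monotonicity of $q$. For $r\leq R$ both sides of the equation vanish. On the shell, for small $\sigma$,
$$-\Delta_p(\alpha\psi_+)=\alpha^{p-1}\Delta_p\Psi\leq\min(\alpha\Psi,J\alpha^{p-1})=\Gamma(x,\alpha\psi_+).$$
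For $R+\epsilon\leq r\leq2R$ we have $-\Delta_p\psi_+\leq0\leq\Gamma$. For $r\geq2R$ we have $\sigma^{p-1}\Delta_p\zeta_+\leq k_0\sigma\zeta_+$, again for small $\sigma$. This proves the claim.

Likewise, a switch of level $\alpha$ which is on in $B_-$ makes $\overline W_\alpha=V_0+2\phi-\alpha\psi_-+\sigma\zeta_-$ a supersolution, with $\psi_-,\zeta_-$ centred at $x_-$. Set
$$\mathcal O=\{u_0:(\underline W_{\sigma/2})^+\leq u_0\leq\overline W_{\sigma/2}\}.$$
The two bounds differ by at least $\sigma/2$ everywhere, so $\mathcal O$ has nonempty interior in $L^\infty(\Omega)$.

{\it Step 4: if all switches in $B_+$ are off, every steady state $W=V_0+w$ satisfies $w\leq2\phi$.} Suppose that $\mu=\max(w-2\phi)>0$. Then $\mu\in(\alpha/2,\alpha]$ for the level $\alpha$ of some switch in $B_+$. Indeed, otherwise $-\Delta_pW\leq-\Delta_p(V_0+2\phi)$ on $\{w-2\phi>\mu'\}$ for some $\mu'\in(0,\mu)$, against the weak comparison principle.

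We show that $w(x_1)\leq\alpha/4$ if $|x_1-x_+|\leq R-3\epsilon$. By \eqref{power}, take a smooth $\varphi$ supported in the ball of centre $x_1$ and radius $\epsilon$, with $0\leq\varphi\leq1=\varphi(x_1)$ and $|\Delta_p\varphi|\leq C\varphi$. In this ball $k_1=1$ and $k_2=0$. Let $\tau$ be the largest number such that $w\leq\alpha'-\tau\varphi$ there. Since $w\leq\alpha<\alpha'$, we have $\tau>0$, and $\varphi>0$ at a contact point. If $w(x_1)>\alpha/4$, then $\tau<\alpha'-\alpha/4$. At the contact point $w>\alpha/4$, so for small $\sigma$
$$\Delta_pw=T_{(\alpha/8,\alpha')}(w)\geq\min(\tau\varphi,\alpha/8)\geq\frac{\tau\varphi}{16}>C\tau^{p-1}\varphi\geq\Delta_p(\alpha'-\tau\varphi).$$
The strict inequality persists nearby, also after adding a small paraboloid that makes the contact point isolated. This contradicts weak comparison.

Now compare $W$ with $V_0+2\phi+\alpha/4+\alpha\chi$ in $\Omega\setminus\{r\leq R-3\epsilon\}$. Where $W$ is the larger of the two, it has the smaller $-\Delta_p$, because the switch contributes at most $k_2J\alpha^{p-1}$. Weak comparison gives $\mu\leq\alpha/2$, a contradiction. In the same way, $w\geq\phi$ if all switches in $B_-$ are off.

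{\it Step 5: if all switches in $B_-$ are off and $w>0$ on $\{r\leq R\}$, then $w\geq2\phi$.} By Step 4, $w\geq\phi\geq0$. In the connected set $B\setminus(\overline B_0\cup\overline B_-\cup\{r\leq R\})$ we have $-\Delta_pw\geq0$. By the strong maximum and boundary point principles of {\sc V\'azquez} \cite{Va}, $w$ is positive there, and $\nabla w\neq0$ at any zero of $w$ on $\partial B_0$. Since $w\geq0$ is $C^1$ in $B$, there is no such zero.

Hence $\xi=\inf_{B_0}w/\phi\geq1$ is attained, on a compact subset of $B_0$. If $\xi<2$, then $w$ and $\xi\phi$ solve the same equation in $B_0$. Away from $x_0$ we have $\nabla\phi\neq0$, so their difference solves a locally uniformly elliptic linear equation. By the classical strong maximum principle, the only contact point is $x_0$. Near $x_0$ we have $\Delta_p\phi\leq0$, and therefore $-\Delta_pw\geq-\Delta_p(\xi\phi)$. Weak comparison on a small ball gives $w(x_0)>\xi\phi(x_0)$, a contradiction. In the same way, if all switches in $B_+$ are off and $w<0$ on $\{|x-x_-|\leq R\}$, then $w\leq\phi$.

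{\it Step 6: induction.} We construct reaction terms $g_n$ having switches of levels $\alpha_1>\dots>\alpha_n$. Those of odd index lie in $B_+$ and those of even index in $B_-$. Only the last one is on. We start with $\alpha_1=\sigma/2$.

Let $n$ be odd. By Step 3, the solution for $g_n$ starting from the least element of $\mathcal O$ stays above $\underline W_{\alpha_n}$. By Proposition \ref{wp} and Step 5, all its limit points are at least $c_*+2$ at $x_0$. For even $n$ we argue with the greatest element of $\mathcal O$. By comparison, there is $t_n\geq n$ such that all solutions for $g_n$ starting in $\mathcal O$ satisfy
$$u(t_n,x_0)\geq c_*+\tfrac74\quad(n\text{ odd}),\qquad u(t_n,x_0)\leq c_*+\tfrac54\quad(n\text{ even}).$$

To define $g_{n+1}$, turn the last switch off with $\alpha_n'$ close to $\alpha_n$, and add a switch of small level $\alpha_{n+1}$ in the other ball. Then $\|g_{n+1}-g_n\|_{L^\infty}$ is as small as we wish. By Lemma \ref{comp}, we can arrange that solutions with the same datum change by at most $2^{-n-3}$ on $[0,t_n]\times\Omega$.

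The functions $g_n-s^{-\delta}$ converge uniformly to a bounded Lipschitz function $f$. For this $f$, every solution starting in $\mathcal O$ satisfies $u(t_n,x_0)\geq c_*+\frac{13}8$ for odd $n$ and $u(t_n,x_0)\leq c_*+\frac{11}8$ for even $n$.
\end{proof}

\end{document}
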